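\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NG}{\mathcal{N}\Gamma}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\CWR}{\mathsf{CWR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{b^{(2)}}
\newcommand{\tw}{\tau^{\mathrm w}}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\rk}{rk}
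\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\vol}{vol}

\title{A bootstrapping inequality for torsion homology growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the torsion homology growth of a group acting on a highly acyclic complex by a sum of entropies of the cell stabilisers. The bound holds whenever the corresponding inequality for $\ell^2$-Betti numbers is an equality. It needs neither cocompactness nor finiteness properties of the stabilisers.

As a consequence, the vanishing theorem of Li--L\"oh--Moraschini--Sauer--Uschold extends to arbitrary infinite amenable stabilisers, and its corollary extends to all graphs of amenable groups whose fundamental group has the appropriate finiteness type. We also construct an amalgamated product that attains the bound and shows that the entropy of a stabiliser cannot be replaced by its torsion homology growth.
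\end{abstract}

\maketitle

\section{Introduction}

\noindent
\textbf{Bootstrapping and torsion.}
The homology of a group acting on a highly acyclic complex is assembled from that of the stabilisers. For instance, if $\Omega$ is a non-empty $(n-1)$-acyclic $\Gamma$-CW-complex, then the $\ell^2$-Betti numbers satisfy
\begin{equation}\label{eq:betti}
  \bt_n(\Gamma)\le \sum_\sigma \bt_{n-\dim\sigma}(\Gamma_\sigma).
\end{equation}
Here and below, $\sigma$ runs through representatives of the orbits of cells, invariants in negative degrees are zero, and groups are countable. Our aim is a counterpart of~\eqref{eq:betti} for the growth of torsion.

\begin{defn}
A \emph{finite approximation} of a group~$\Gamma$ is a sequence $V_*=(V_i)_{i\in\N}$ of non-empty finite right $\Gamma$-sets in which the proportion of fixed points of each $\gamma\neq1$ tends to~$0$. For a field~$\F$, set
\begin{align*}
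 \widehat b_n(\Gamma,V_*;\F)&\coloneqq\limsup_{i\to\infty}\frac{\dim_\F H_n(\Gamma;\F[V_i])}{\#V_i};\\
 \widehat t_n(\Gamma,V_*)&\coloneqq\limsup_{i\to\infty}\frac{\log\tors H_n(\Gamma;\Z[V_i])}{\#V_i},
\end{align*}
where $\tors$ is the order of the torsion subgroup.
\end{defn}

For $V_i=\Lambda_i\backslash\Gamma$, with $\Lambda_*$ a residual chain or a Farber sequence, these are the usual homology gradients. Finite approximations restrict to subgroups. As in~\cite{LLMSU}, we write $\mathsf T_n$ (resp.\ $\mathsf H_n(\F)$) for the class of residually finite groups for which $\widehat t_j$ (resp.\ $\widehat b_j$) vanishes for all $j\le n$ along all residual chains.

Ab\'ert--Bergeron--Fr\k{a}czyk--Gaboriau~\cite{ABFG} proved a combination theorem for the cheap rebuilding property, which forces these gradients to vanish. Li--L\"oh--Moraschini--Sauer--Uschold~\cite{LLMSU} defined an algebraic version~$\CR_n$ and a weak version~$\CWR_n$. Their Theorem~1.4 concerns a residually finite group~$\Gamma$ acting on an $(n-1)$-acyclic complex with cocompact $n$-skeleton. If the vertex stabilisers lie in~$\CWR_n$ and the other stabilisers lie in~$\CR_{n-\dim\sigma}$, then $\Gamma\in\CWR_n\subset\mathsf T_{n-1}$. Building on Kar--Kropholler--Nikolov~\cite{KKN}, they deduce that $\mathsf T_{n-1}$ contains the residually finite fundamental groups of finite graphs of groups with infinite amenable vertex groups of type~$\FP_n$ and infinite \emph{elementary} amenable edge groups of type~$\FP_\infty$.

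These theorems require the stabilisers to have neither Betti number growth nor torsion growth. The measured embedding volume of~\cite{CEP} separates the two quantities. It is estimated there for amenable groups, free groups and amalgams over~$\Z$, among others, and a bootstrapping theorem is left for future work. Some condition on Betti numbers is unavoidable: by a computation of Okun--Schreve~\cite{OS}, the classes~$\mathsf T_*$ are not closed under amalgamation~\cite[Remark~4.19]{LLMSU}.

\medskip\noindent
\textbf{The bootstrapping inequality.}
We define the \emph{torsion entropy} $\tau_n(\Gamma,V_*)\in[0,\infty]$ by counting approximate circle-valued cocycles modulo bounded real cocycles (Definition~\ref{defn:tau}). It makes sense without finiteness assumptions. If $\Gamma$ is of type~$\FP_{n+1}$, then by Proposition~\ref{prop:torsion}
\[
 \widehat t_n(\Gamma,V_*)\le\tau_n(\Gamma,V_*)<\infty .
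\]

\begin{thm}[Bootstrapping inequality; Section~\ref{sec:groups}]\label{thm:main}
Let $V_*$ be a finite approximation of a group~$\Gamma$ and let $n\in\N$. Let $\Omega$ be a non-empty $(n-1)$-acyclic $\Gamma$-CW-complex satisfying one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} The two sides of~\eqref{eq:betti} are finite and equal;
\item\label{it:b} $\Omega$ is $n$-acyclic, and $\bt_{n+1-\dim\sigma}(\Gamma_\sigma)=0$ whenever $\dim\sigma\ge1$.
\end{enumerate}
Then
\[
 \tau_n(\Gamma,V_*)\le\sum_\sigma\tau_{n-\dim\sigma}(\Gamma_\sigma,V_*).
\]
\end{thm}

Thus, if $\bt_n(\Gamma)$ is finite, then \emph{every} non-empty $(n-1)$-acyclic $\Gamma$-CW-complex gives the inequality
\[
 \bigl(\bt_n(\Gamma),\tau_n(\Gamma,V_*)\bigr)\le
 \sum_\sigma\bigl(\bt_{n-\dim\sigma}(\Gamma_\sigma),\tau_{n-\dim\sigma}(\Gamma_\sigma,V_*)\bigr)
\]
in the lexicographic order. In particular, the simultaneous vanishing of $\bt_*$ and~$\tau_*$ can be bootstrapped.

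Counting approximate solutions in tori is the method behind the sofic entropy of algebraic actions, due to Bowen~\cite{Bowen}, Kerr--Li~\cite{KL} and Hayes~\cite{Hayes}. Gaboriau--Seward~\cite{GS} applied it to cochain complexes. The view of entropy as the torsion of a module is due to Li--Thom~\cite{LT}, for amenable groups.

\medskip\noindent
\textbf{Amenable stabilisers.}
All amenable groups have zero torsion entropy (Proposition~\ref{prop:amenable}), and so do groups with cheap rebuildings along residual chains (Proposition~\ref{prop:CR}). This leads to the following vanishing theorem.

\begin{thm}[Section~\ref{sec:applications}]\label{thm:vanishing}
Let $\Gamma$ be a residually finite group of type~$\FP_{n+1}$ and let $\Omega$ be a non-empty $(n-1)$-acyclic $\Gamma$-CW-complex. Suppose that each cell~$\sigma$ of dimension at most~$n$ satisfies one of the following:
\begin{enumerate}
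\item $\Gamma_\sigma$ has an infinite amenable normal subgroup;
\item $\dim\sigma=n$ and $\Gamma_\sigma$ is infinite;
\item $\Gamma_\sigma\in\CR_{n+1-\dim\sigma}$;
\item $\dim\sigma=0$ and $\Gamma_\sigma\in\CWR_{n+1}$.
\end{enumerate}
Then $\Gamma\in\mathsf T_n\cap\mathsf H_n(\F)$ for every field~$\F$. If only \textup{(i)} and~\textup{(ii)} are used, then the gradients in degrees $\le n$ vanish along every finite approximation.
\end{thm}

After shifting the degree by one, cases (iii) and~(iv) recover the conclusion $\Gamma\in\mathsf T_{n-1}$ of~\cite[Theorem~1.4]{LLMSU}. Case~(i) admits amenable stabilisers in every dimension. Theorem~\ref{thm:main} also applies in the presence of finite stabilisers, non-zero $\ell^2$-Betti numbers, or non-zero $\ell^2$-torsion~$\rho^{(2)}$.

\begin{cor}[Section~\ref{sec:applications}]\label{cor:intro}
Let $V_*$ be a finite approximation of a group~$\Gamma$ of type~$\FP_{n+1}$.
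\begin{enumerate}
\item If there is an acyclic $\Gamma$-CW-complex of dimension at most~$n$ with amenable (possibly finite) stabilisers, then $\widehat t_n(\Gamma,V_*)=0$.
\item Let $\mathcal C$ be the smallest class that contains all amenable groups and is closed under taking fundamental groups of graphs of groups with amenable edge groups. If $\Gamma\in\mathcal C$, then $\widehat t_n(\Gamma,V_*)=0$.
\item Let $\Gamma$ split as a graph of groups with amenable edge groups. Suppose that each non-amenable vertex group is $\ell^2$-acyclic and has a finite two-dimensional classifying space. Then $\widehat t_n(\Gamma,V_*)=0$ if $n\neq1$, and if $n=1$, then
\[
 \widehat t_1(\Gamma,V_*)\le\sum_{\Gamma_v\textup{ non-amenable}}-\rho^{(2)}(\Gamma_v).
\]
\end{enumerate}
\end{cor}

Part~(ii) reduces the hypotheses on the vertex and edge groups in~\cite[Corollary~1.5]{LLMSU} to amenability. The class~$\mathcal C$ also contains the limit groups~\cite{Sela}, whose Betti number growth was computed by Bridson--Kochloukova~\cite{BK}, and the graphs of free groups with cyclic edge groups. For the latter, Ascari--Fruchter~\cite{AF} found exhausting chains with exponential torsion growth. By~(ii), no such chain is a Farber sequence.

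For aspherical manifolds, vanishing results related to~(i) were obtained from amenable covers by Sauer~\cite{Sauer}. In~(iii), a cusped hyperbolic $3$-manifold~$M$ contributes $\vol(M)/6\pi$~\cite{LS}, which is the constant in L\^e's upper bound~\cite{Le}.

\medskip\noindent
\textbf{Sharpness.}
One would like to have Theorem~\ref{thm:main} with $\widehat t$ on both sides. This is false, even if the stabilisers have no Betti number growth over any field.

\begin{thm}[Section~\ref{sec:failure}]\label{thm:counter}
There is a residually finite amalgamated product $\Gamma=\Gamma_1*_{\Gamma_0}\Gamma_2$ of groups of type~$\mathsf F$ with a residual chain~$\Lambda_*$ such that, for $V_i=\Lambda_i\backslash\Gamma$, the following hold:
\begin{enumerate}
\item $\widehat t_j(\Gamma_r,V_*)=\widehat b_j(\Gamma_r,V_*;\F)=0$ for $r\in\{0,1,2\}$, all~$j$ and all fields~$\F$;
\item $\widehat t_3(\Gamma,V_*)=\log2=\tau_3(\Gamma_1,V_*)+\tau_3(\Gamma_2,V_*)+\tau_2(\Gamma_0,V_*)$.
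\end{enumerate}
\end{thm}

So an auxiliary invariant is needed, and the bound of Theorem~\ref{thm:main} is attained with a non-zero value. Theorem~\ref{thm:counter} concerns one chain. We do not decide whether vanishing along \emph{all} residual chains can be bootstrapped among groups of type~$\mathsf F$. Nor do we decide whether $\CWR_*$ is bootstrappable: our conclusions concern homology growth and not the existence of rebuildings.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries on finite approximations}

We fix a group~$\Gamma$ with a finite approximation~$V_*$ and write $N_i\coloneqq\#V_i$. A \emph{complex} is a chain complex of free left $\Z\Gamma$-modules of arbitrary rank, concentrated in degrees~$\ge0$. We set
\[
 X_{V_i}\coloneqq\Z[V_i]\otimes_{\Z\Gamma}X,\qquad
 \bt_n(X)\coloneqq\dim_{\NG}H_n(\NG\otimes_{\Z\Gamma}X),
\]
and define $\widehat t_n(X,V_*)$ using $H_n(X_{V_i})$. The dimension over the group von Neumann algebra~$\NG$ is additive, continuous along directed unions, and compatible with induction. Amenable groups have $\bt_j=0$ for $j\ge1$, and infinite groups have $\bt_0=0$~\cite[Chapter~6]{Lueck}.

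\subsection{Cochains}
Let $\T\coloneqq\R/\Z$. For $\mathbb A\in\{\Z,\R,\T\}$, the group~$\Gamma$ acts on~$\mathbb A^{V_i}$ by $(\gamma f)(v)=f(v\gamma)$, preserving
\[
 |f|\coloneqq\Bigl(\frac1{N_i}\sum_{v\in V_i}|f(v)|^2\Bigr)^{1/2}.
\]
On~$\T$, the absolute value is the distance to~$0$. We consider the cochain groups
\[
 C^n_i(X;\mathbb A)\coloneqq\operatorname{Hom}_{\Z\Gamma}(X_n,\mathbb A^{V_i})
 =\operatorname{Hom}_\Z\bigl((X_{V_i})_n,\mathbb A\bigr)
\]
with $\delta c\coloneqq c\partial$. The reduction of a real cochain~$u$ modulo~$\Z$ is~$\overline u$. For a finite set $E\subset X_n$, let $|c|_E\coloneqq\max_{e\in E}|c(e)|$. If $E$ lies in the $\Z\Gamma$-span of a finite set~$E_1$, then
\begin{equation}\label{eq:span}
 |c|_E\le C|c|_{E_1}
\end{equation}
for a constant~$C$ independent of~$i$ and~$c$.

\begin{lem}\label{lem:count}
The following hold:
\begin{enumerate}
\item\label{it:ball} A ball of radius~$R$ in a $d$-dimensional real normed space is covered by at most $(1+2R/\eps)^d$ balls of radius~$\eps$.
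\item\label{it:int} At most $\exp(\psi(r)N_i)$ elements $z\in\Z^{V_i}$ satisfy $|z|\le r$, where $\psi(r)\coloneqq r+\log\sum_{k\in\Z}e^{-k^2/r}$. Moreover, $\psi(r)\to0$ as $r\to0$.
\item\label{it:lift} For each finite $E\subset X_n$ there is $R_E>0$, independent of~$i$, such that every coboundary in $C^n_i(X;\T)$ is the reduction of a real cocycle~$u$ with $|u|_E\le R_E$.
\end{enumerate}
\end{lem}
\begin{proof}
Part~(i) is the usual volume comparison. In~(ii), each such~$z$ contributes at least~$1$ to $\sum_{z\in\Z^{V_i}}\exp(rN_i-\sum_vz(v)^2/r)$. For~(iii), lift a primitive to a real cochain with values in~$[0,1]$ on a basis of~$X_{n-1}$. Then take its coboundary and use~\eqref{eq:span}.
\end{proof}

\subsection{Singular values}
We use L\"uck's Approximation Theorem in the following form.

\begin{thm}[\cite{Lueck94,Farber,ES}]\label{thm:approx}
Let $A$ be a matrix over~$\Z\Gamma$ and let $A_i$ be the integer matrix by which it acts on tuples of functions on~$V_i$.
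\begin{enumerate}
\item\label{it:weak} The norms of the~$A_i$ are bounded. The counting measures of their singular values, divided by~$N_i$, converge weakly to the spectral measure of~$|A|$.
\item\label{it:rank} The numbers $\rk(A_i)/N_i$ converge to the von Neumann rank of~$A$.
\item\label{it:small} For every $\vartheta>0$ there is $\lambda>0$ such that each~$A_i$ has at most $\vartheta N_i$ singular values in~$(0,\lambda)$.
\end{enumerate}
Moreover, the Fuglede--Kadison determinant satisfies $\det_{\NG}A\ge1$.
\end{thm}

Part~\ref{it:small} holds because the product of the non-zero singular values of an integer matrix is at least~$1$.

\section{Torsion entropy}

For a finitely generated abelian group~$M$, the number $\tors M$ is the index of the image of $\operatorname{Hom}(M,\R)$ in $\operatorname{Hom}(M,\T)$. Torsion entropy is a metric version of this index.

\subsection{Definition and formal properties}
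Let $X$ be a complex. For finite sets $E\subset X_n$ and $F,G\subset X_{n+1}$ and for $\eps,\eta,R>0$, define subsets of $C^n_i(X;\T)$ by
\begin{align*}
 Z_i&\coloneqq\{c\mid\delta c=0\};\\
 Z_i(G,\eta)&\coloneqq\{c\mid|\delta c|_G\le\eta\};\\
 L_i(E,\eps,R,F)&\coloneqq\{c\mid\exists_{u\in C^n_i(X;\R)}\ |c-\overline u|_E\le\eps,\ |u|_E\le R,\ |\delta u|_F=0\}.
\end{align*}
We call $u$ a \emph{witness} for~$c$. A superscript indicates the complex when needed. Let $\cov(Z,L)$ be the least number of translates of~$L$ that cover~$Z$. For sequences of sets, put
\[
 [Z_*:L_*]\coloneqq\limsup_{i\to\infty}\frac{\log\cov(Z_i,L_i)}{N_i}.
\]

\begin{defn}[Torsion entropy]\label{defn:tau}
The \emph{torsion entropy} and the \emph{weak torsion entropy} of~$X$ in degree~$n$ are
\begin{align*}
 \tau_n(X,V_*)&\coloneqq\sup_{E,\eps}\ \inf_{G,\eta,R}\ \sup_F\ [Z_*(G,\eta):L_*(E,\eps,R,F)];\\
 \tw_n(X,V_*)&\coloneqq\sup_{E,\eps}\ \inf_{R}\ \sup_F\ [Z_*:L_*(E,\eps,R,F)].
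\end{align*}
For the group~$\Gamma$, we take $X$ to be a free resolution of~$\Z$. We usually omit~$V_*$.
\end{defn}

Clearly $\tw_n\le\tau_n$. The weak version serves only to accommodate weak rebuildings. We call $(G,\eta,R)$ an \emph{$\alpha$-answer} to~$(E,\eps)$ if
\[
 [Z_*(G,\eta):L_*(E,\eps,R,F)]\le\alpha\quad\text{for all }F.
\]
This persists when $\eta$ is decreased. By~\eqref{eq:span}, we may restrict $E$, $F$ and~$G$ to subsets of given bases without changing the invariants.

\begin{lem}\label{lem:formal}
The following hold for~$\tau$ and for~$\tw$:
\begin{enumerate}
\item If $X$ is a homotopy retract of~$Y$, then $\tau_n(X)\le\tau_n(Y)$. In particular, $\tau_n(\Gamma)$ does not depend on the resolution.
\item We have $\tau_{n+1}(\Sigma X)=\tau_n(X)$. If $X_n=0$ or $X_{n+1}=0$, then $\tau_n(X)=0$.
\item If $X$ is a complex over a subgroup~$\Delta$, then $\tau_n(\ind_\Delta^\Gamma X)=\tau_n(X)$.
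\item We have $\tau_n(\bigoplus_kX^k)\le\sum_k\tau_n(X^k)$ for arbitrary direct sums.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $f\colon X\to Y$ and $g\colon Y\to X$ be chain maps with $\id-gf=\partial h+h\partial$. Given $(E,\eps)$ and $\alpha>\tau_n(Y)$, choose an $\alpha$-answer $(G,\eta,R)$ to $(f(E),\eps)$ with $\eta\le\eps$. If $c\in Z^X_i(g(G)\cup h(E),\eta)$, then $cg\in Z^Y_i(G,\eta)$ and
\[
 c=(cg)f+(\delta c)h+\delta(ch).
\]
The middle term has size at most~$\eps$ on~$E$. By Lemma~\ref{lem:count}~\ref{it:lift},
\[
 cg\in d+L^Y_i(f(E),\eps,R,f(F))\quad\Longrightarrow\quad c\in df+L^X_i(E,2\eps,R+R_E,F).
\]
This gives an $\alpha$-answer to~$(E,2\eps)$. If $c$ is a cocycle, then so is~$cg$, which proves the weak version.

(ii) The first two claims are immediate. If $X_{n+1}=0$, then every cochain has a witness with values in~$[0,1]$ on a basis.

(iii) The two complexes have the same bases and the same cochains.

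(iv) Use a basis made of bases of the summands. Then the sets $Z_i$, $Z_i(G,\eta)$ and~$L_i$ are products over the summands. For a summand that does not meet~$E$, the factor of~$L_i$ is the whole cochain group. For the finitely many other summands, choose answers with a common $\eta$ and~$R$, and take products of covers.
\end{proof}

\subsection{Comparison with torsion homology growth}

\begin{prop}\label{prop:torsion}
If $X_n$ and $X_{n+1}$ are finitely generated, then
\[
 \widehat t_n(X,V_*)\le\tw_n(X)\le\tau_n(X)<\infty.
\]
\end{prop}
\begin{proof}
Let $E$ and $F$ be bases of $X_n$ and~$X_{n+1}$. Choose $C$ with $|\delta u|_F\le C|u|_E$ for all~$u$ and all~$i$.

Let $M_i$ be the cokernel of $\partial_{n+1}$ on~$X_{V_i}$. Its torsion subgroup~$T_i$ is that of $H_n(X_{V_i})$. Restriction maps $Z_i=\operatorname{Hom}(M_i,\T)$ onto $\operatorname{Hom}(T_i,\T)$ and kills reductions of real cocycles. Suppose that $c,c_0\in Z_i$ lie in the same translate of $L_i(E,\eps,R,F)$. Then $c-c_0=\overline u+\overline w$ with $u,w$ real, $\delta u=0$ and $|w|_E\le2\eps$. The cochain~$\delta w$ is integral and satisfies $|\delta w|_F\le2C\eps$. Together with~$c_0$, it determines~$c|_{T_i}$. Lemma~\ref{lem:count}~\ref{it:int} therefore gives
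\[
 \#T_i\le\cov\bigl(Z_i,L_i(E,\eps,R,F)\bigr)\cdot\exp\bigl(\#F\cdot\psi(2C\eps)N_i\bigr)
\]
for every~$R$. Letting $\eps\to0$ proves the first inequality.

For finiteness, let $\eta\le1$ and $k\coloneqq\#E+\#F$. Lift $c\in Z_i(F,\eta)$ to~$\widetilde c$ with values in~$[0,1]$ on~$E$. There is an integral~$z$ with $|\delta\widetilde c-z|_F\le\eta$, and $|z|_F\le C+1$. If $c$ and~$c_0$ have the same~$z$, then $u\coloneqq\widetilde c-\widetilde c_0$ satisfies $|u|_E\le1$ and $|\delta u|_F\le2\eta$. Split $u=u_0+u_1+u_2$ according to the singular values of~$\delta$ in $\{0\}$, $(0,\lambda)$ and $[\lambda,\infty)$. Then
\[
 \delta u_0=0,\qquad |u_0|_E,|u_1|_E\le\sqrt k,\qquad |u_2|_E\le2\sqrt k\,\eta/\lambda.
\]
For small~$\lambda$, the possible~$u_1$ are covered by $e^{N_i}$ balls of radius~$\eps/2$, by Theorem~\ref{thm:approx}~\ref{it:small} and Lemma~\ref{lem:count}~\ref{it:ball}. Now choose $\eta$ so that $|u_2|_E\le\eps/2$, and use $u_0$ as a witness. This shows that $\tau_n(X)\le\#F\cdot\psi(C+1)+1$.
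\end{proof}

\section{Bootstrapping}

We first treat a single extension of complexes and then apply the result along a filtration.

\subsection{Bootstrapping for chain complexes}
Let $0\to Y\to X\to Q\to0$ be an exact sequence of complexes. It splits degreewise, since $Q$ is free. We call it \emph{$\ell^2$-injective in degree~$n$} if the kernel of
\[
 H_n(\NG\otimes_{\Z\Gamma}Y)\to H_n(\NG\otimes_{\Z\Gamma}X)
\]
has dimension~$0$. In that case most real cocycles on~$Y$ extend to~$X$ with controlled norm. To make this precise, put
\[
 S^X_i(E,F)\coloneqq\{u|_E\mid u\in C^n_i(X;\R),\ |\delta u|_F=0\}\subset(\R^{V_i})^E.
\]

\begin{lem}\label{lem:extend}
Suppose that the sequence is $\ell^2$-injective in degree~$n$. Let $E\subset X_n$ be finite, let $E'\subset E\cap Y_n$, and let $\vartheta>0$. Then there are $C\ge1$ and a finite set $F'\subset Y_{n+1}$ with the following property.

For every finite $F\subset X_{n+1}$ and all sufficiently large~$i$, there is a subspace $U_i\subset S^Y_i(E',F')$ of codimension at most $\vartheta N_i$ such that each $s\in U_i$ is the restriction of some $u\in C^n_i(X;\R)$ with $|\delta u|_F=0$ and $|u|_E\le C|s|_{E'}$.
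\end{lem}
\begin{proof}
We first compute dimensions. The dimension of $S^X_i(E,F)$ is the rank of evaluation on $E\cup\partial F$ minus the rank of evaluation on~$\partial F$. Both maps are given by finite matrices over~$\Z\Gamma$. By Theorem~\ref{thm:approx}~\ref{it:rank},
\[
 d^X(E,F)\coloneqq\lim_{i\to\infty}\frac{\dim S^X_i(E,F)}{N_i}=\#E-\dim_{\NG}K_F,
\]
where $K_F$ is the kernel of $(\NG)^E\to(\NG\otimes X_n)/\langle\partial F\rangle$. The directed union of the~$K_F$ is the kernel of $(\NG)^E\to\NG\otimes\coker\partial^X_{n+1}$. Hence $d^X(E)\coloneqq\inf_Fd^X(E,F)$ is the dimension of the submodule of $\NG\otimes\coker\partial^X_{n+1}$ generated by~$E$. The same applies to~$Y$.

A chain of $\NG\otimes Y$ that bounds in $\NG\otimes X$ is a cycle. So the kernel of $\NG\otimes\coker\partial^Y_{n+1}\to\NG\otimes\coker\partial^X_{n+1}$ is the kernel of the map on~$H_n$. It has dimension~$0$, and therefore $d^X(E')=d^Y(E')$.

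Choose finite sets $F'\subset Y_{n+1}$ and $F'\subset F_0\subset X_{n+1}$ with
\[
 d^Y(E',F')<d^Y(E')+\vartheta/3,\qquad d^X(E,F_0)<d^X(E)+\vartheta/3.
\]
For every~$F$ and all large~$i$, both inclusions
\begin{equation}\label{eq:codim}
 S^X_i(E',F_0)\subset S^Y_i(E',F'),\qquad S^X_i(E,F_0\cup F)\subset S^X_i(E,F_0)
\end{equation}
then have codimension at most $\vartheta N_i/3$.

Let $P\subset X_n$ be spanned by finitely many basis elements and contain $E\cup\partial F_0$. Consider the map $u\mapsto(u|_{E'},u|_{\partial F_0})$ on $\operatorname{Hom}_{\Z\Gamma}(P,\R^{V_i})$. Its image contains $S^X_i(E',F_0)\times\{0\}$. By Theorem~\ref{thm:approx}~\ref{it:small}, it has a linear right inverse of Euclidean norm at most~$1/\lambda$ on a subspace of codimension at most $\vartheta N_i/3$ in its image. Here $\lambda$ depends on neither~$i$ nor~$F$. Thus, on a subspace of $S^X_i(E',F_0)$ of codimension at most $\vartheta N_i/3$, we obtain a linear map $s\mapsto\widehat s\in S^X_i(E,F_0)$ with
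\[
 \widehat s|_{E'}=s,\qquad|\widehat s|_E\le C|s|_{E'},
\]
where $C$ is independent of $i$ and~$F$. Let $U_i$ be the preimage of $S^X_i(E,F_0\cup F)$ under this map. By~\eqref{eq:codim}, it has the required codimension.
\end{proof}

\begin{prop}[Bootstrapping for chain complexes]\label{prop:ext}
If $0\to Y\to X\to Q\to0$ is $\ell^2$-injective in degree~$n$, then
\[
 \tau_n(X)\le\tau_n(Y)+\tau_n(Q)\quad\text{and}\quad\tw_n(X)\le\tw_n(Y)+\tau_n(Q).
\]
\end{prop}
\begin{proof}
Write $X=Y\oplus Q$ as graded modules, and let $\theta\colon Q_{n+1}\to Y_n$ be the off-diagonal part of the differential. Cochains are pairs, and
\[
 \delta(a,b)=(\delta a,\ a\theta+\delta b).
\]
We may assume that the right-hand side is finite. Let $\alpha>\tau_n(Y)$, $\beta>\tau_n(Q)$ and $\gamma>0$. Let $\eps>0$ and $E=E_Y\cup E_Q$ with $E_Y\subset Y_n$ and $E_Q\subset Q_n$. We make three choices, in this order.
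\begin{enumerate}[label=(\arabic*)]
\item Choose a $\beta$-answer $(G_Q,\eta_Q,R_Q)$ to $(E_Q,\eps)$ in~$Q$.
\item Put $E'\coloneqq E_Y\cup\theta(G_Q)$ and $\eps'\coloneqq\min\{\eps,\eta_Q\}/6$. Choose an $\alpha$-answer $(G_Y,\eta,R_Y)$ to $(E',\eps')$ in~$Y$, with $\eta\le\eps'$.
\item Put $R'\coloneqq\sqrt{\#E'}\,R_Y$. Choose $\vartheta>0$ with $\vartheta\log(1+2R'/\eps')\le\gamma$. Let $C$ and~$F'$ be given by Lemma~\ref{lem:extend} for $E'\subset E'\cup E_Q$ and~$\vartheta$.
\end{enumerate}
Set $G\coloneqq G_Y\cup G_Q$ and $R\coloneqq2CR'+R_Q$. We show that $(G,\eta,R)$ is an $(\alpha+\beta+\gamma)$-answer to $(E,\eps)$. It suffices to consider $F=F_Y\cup F_Q$ with $F_Y\subset Y_{n+1}$ and $G_Q\subset F_Q\subset Q_{n+1}$. Let $i$ be large and let $U_i$ be as in the lemma.

\textbf{Step 1: The restriction to~$Y$.}
Fix a minimal cover of $Z^Y_i(G_Y,\eta)$ by translates of $L^Y_i(E',\eps',R_Y,F')$. For each $c=(a,b)\in Z^X_i(G,\eta)$, choose a translate containing~$a$ and a corresponding witness~$u$. Decompose $u|_{E'}=s+s^\perp$, where $s\in U_i$ and $s^\perp$ lies in the Euclidean orthogonal complement of~$U_i$ in $S^Y_i(E',F')$. Both components have size at most~$R'$ on~$E'$.

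By Lemma~\ref{lem:count}~\ref{it:ball}, the possible~$s^\perp$ are covered by at most $e^{\gamma N_i}$ balls of radius~$\eps'$. Choose one containing~$s^\perp$. Partition $Z^X_i(G,\eta)$ into classes according to the chosen translate and ball, and fix an element~$c_0$ in each class.

\textbf{Step 2: The remainder on~$Q$.}
Let $c$ be in the class of~$c_0$, with components $s$ and~$s_0$ in~$U_i$. Extend $s-s_0$ to a real cochain~$w$ on~$X$ with $|\delta w|_F=0$ and $|w|_E\le2CR'$. Put
\[
 (a',b')\coloneqq c-c_0-\overline w.
\]
The two witnesses contribute an error of at most~$2\eps'$ on~$E'$, and so does $s^\perp-s_0^\perp$. Hence $|a'|_{E'}\le4\eps'\le\eps$. Since $\theta(G_Q)\subset E'$ and $G_Q\subset F$, we obtain
\[
 |\delta b'|_{G_Q}\le|\delta(c-c_0)|_{G_Q}+|a'\theta|_{G_Q}\le2\eta+4\eps'\le\eta_Q.
\]
Thus $b'$ lies in a member $d+L^Q_i(E_Q,\eps,R_Q,F_Q)$ of a fixed minimal cover of $Z^Q_i(G_Q,\eta_Q)$. If $v$ is a witness for $b'-d$, then $w+(0,v)$ is a witness for
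\[
 c-c_0-(0,d)\in L^X_i(E,\eps,R,F).
\]
The number of pairs $(c_0,d)$ has exponential growth rate at most $\alpha+\gamma+\beta$. This proves the first inequality.

If $c$ is a cocycle, then so is~$a$. The second inequality follows by covering $Z^Y_i$ instead of $Z^Y_i(G_Y,\eta)$ in Step~1.
\end{proof}

Note that $b'$ is only an approximate cocycle, even if $c$ and~$c_0$ are cocycles. This is why the quotient contributes its full torsion entropy in both inequalities.

\subsection{Bootstrapping for groups}\label{sec:groups}
We prove Theorem~\ref{thm:main} together with the following variant, which holds under the same hypotheses:
\begin{equation}\label{eq:weakmain}
 \tw_n(\Gamma)\le\sum_{\dim\sigma=0}\tw_n(\Gamma_\sigma)+\sum_{\dim\sigma\ge1}\tau_{n-\dim\sigma}(\Gamma_\sigma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of~\eqref{eq:weakmain}]
Let $m\coloneqq n$ in case~\ref{it:a} and $m\coloneqq n+1$ in case~\ref{it:b}. The cellular chain complex of $\Omega^{(m)}$ extends to a resolution~$C$ of~$\Z$ by $\Z\Gamma$-modules. For $k\le m$, the module $C_k=\bigoplus_{\dim\sigma=k}\Z[\Gamma/\Gamma_\sigma]$ has the free resolution
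\[
 P^k\coloneqq\bigoplus_{\dim\sigma=k}\ind_{\Gamma_\sigma}^\Gamma P^\sigma,
\]
where $P^\sigma$ is a free $\Z\Gamma_\sigma$-resolution of~$\Z$. For $k>m$, let $P^k$ be any free resolution of~$C_k$. Projective replacement~\cite[Proposition~2.4]{LLMSU} gives a free resolution~$X$ of~$\Z$ with an exhaustive filtration $0=X^{[-1]}\subset X^{[0]}\subset\cdots$ and exact sequences
\begin{equation}\label{eq:filtration}
 0\to X^{[k-1]}\to X^{[k]}\to\Sigma^kP^k\to0.
\end{equation}
The complexes $X$ and $X^{[n+1]}$ agree in degrees $\le n+1$.

Let $\kappa_k$ be the dimension of the kernel of $H_n(\NG\otimes X^{[k-1]})\to H_n(\NG\otimes X^{[k]})$. The long exact sequence of~\eqref{eq:filtration} gives
\[
 \bt_n(X^{[k]})+\kappa_k\le\bt_n(X^{[k-1]})+\bt_{n-k}(P^k),\qquad\kappa_k\le\bt_{n+1-k}(P^k).
\]
By induction, the first estimate yields
\[
 \bt_n(\Gamma)+\sum_{k=1}^{n+1}\kappa_k\le\sum_\sigma\bt_{n-\dim\sigma}(\Gamma_\sigma).
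\]
This proves~\eqref{eq:betti}, and shows that $\kappa_1=\dots=\kappa_{n+1}=0$ in case~\ref{it:a}. In case~\ref{it:b}, the second estimate gives the same conclusion. So Proposition~\ref{prop:ext} applies to~\eqref{eq:filtration} for $k=1,\dots,n+1$. The last quotient is zero in degree~$n$, and we obtain
\[
 \tau_n(X)\le\sum_{k=0}^n\tau_{n-k}(P^k),\qquad
 \tw_n(X)\le\tw_n(P^0)+\sum_{k=1}^n\tau_{n-k}(P^k).
\]
Lemma~\ref{lem:formal} completes the proof.
\end{proof}

\section{Examples and applications}

\subsection{Amenable groups}

\begin{lem}\label{lem:zero}
Every group satisfies $\tau_0(\Gamma,V_*)=0$.
\end{lem}
\begin{proof}
Use the homogeneous bar resolution, with $E=\{1\}$ and $G=\{(1,g)\mid g\in B\}$ for a finite set $B\subset\Gamma$. Suppose that $D\subset V_i$ meets every set~$vB$. Choose $\rho(v)\in B$ with $v\rho(v)\in D$. For $c\in Z_i(G,\eta)$, the function $c'(v)\coloneqq c(v\rho(v))$ satisfies $|c-c'|\le\#B\cdot\eta$. This is at most~$\eps/2$ for small~$\eta$.

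If $\Gamma$ is finite, take $B=\Gamma$ and let $D$ be a set of orbit representatives. Then $c'$ is invariant, so it lifts to a real cocycle with values in~$[0,1]$.

If $\Gamma$ is infinite, let $0<\vartheta<1$ and choose $B$ with $(1-\vartheta)^{\#B}<\vartheta$. Select the points of~$V_i$ independently with probability~$\vartheta$, and add a point from each set~$vB$ that was missed. For large~$i$, some outcome~$D$ has at most $2\vartheta N_i$ elements. Then $c'$ is uniformly $\eps/2$-close to one of at most $(1+2/\eps)^{2\vartheta N_i}$ functions. As $\vartheta$ is arbitrary, the claim follows.
\end{proof}

In positive degrees we contract most simplices to points. The random order used for this is the min-wise sampling of Broder~\cite{Broder}.

\begin{prop}\label{prop:amenable}
If $\Gamma$ is amenable, then $\tau_n(\Gamma,V_*)=0$ for all~$n$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:zero}, we may assume that $n\ge1$. Let $X$ be the normalised homogeneous bar resolution, in which tuples with two equal consecutive entries are zero. It suffices to consider $E=S^{n+1}$ for a finite set $S\subset\Gamma$. Given~$\eps$, choose a non-empty finite set $B\subset\Gamma$ with
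\[
 \sum_{s\in S}\#(B\mathbin\triangle sB)\le\frac{\eps^2}8\#B.
\]
Order $V_i$ uniformly at random. Choose $\rho(v)\in B$ so that $v\rho(v)$ is the least element of~$vB$. Call $v$ \emph{good} if $s\rho(vs)=\rho(v)$ for all $s\in S$.

For all but $o(N_i)$ points~$v$, the map $g\mapsto vg$ is injective on $B\cup SB$. For such a point, $s\rho(vs)=\rho(v)$ holds unless the least element of $v(B\cup sB)$ lies in $v(B\mathbin\triangle sB)$. So it is good with probability at least $1-\eps^2/8$. For large~$i$, we can therefore fix~$\rho$ so that at most $\eps^2N_i/4$ points are not good.

For a generator $v\otimes(g_0,\dots,g_j)$ of~$X_{V_i}$, write $g_k'\coloneqq g_k\rho(vg_k)$ and define
\begin{align*}
 \phi\bigl(v\otimes(g_0,\dots,g_j)\bigr)&\coloneqq v\otimes(g'_0,\dots,g'_j);\\
 h\bigl(v\otimes(g_0,\dots,g_j)\bigr)&\coloneqq\sum_{k=0}^j(-1)^k\,v\otimes(g_0,\dots,g_k,g_k',\dots,g_j').
\end{align*}
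These formulas respect the tensor relations and the degenerate tuples. The prism identity gives $\phi-\id=\partial h+h\partial$, and hence
\[
 c=c\phi-(\delta c)h-\delta(ch)
\]
for every $c\in C^n_i(X;\T)$.

If $v$ is good and $e\in E$, then $\phi(v\otimes e)$ is degenerate. Thus $|c\phi|_E\le\eps/2$. Put $G\coloneqq(S\cup SB)^{n+2}$. For $c\in Z_i(G,\eta)$ we have $|(\delta c)h|_E\le(n+1)\#G\cdot\eta$, which is at most~$\eps/2$ for small~$\eta$. By Lemma~\ref{lem:count}~\ref{it:lift}, we conclude that $Z_i(G,\eta)\subset L_i(E,\eps,R_E,F)$ for all~$F$ and all large~$i$.
\end{proof}

\subsection{Cheap (weak) rebuildings}
We recall what we need from~\cite[Definitions~5.1 and~5.9]{LLMSU}. A group in~$\CWR_m$ has a based free resolution~$X$, finitely generated in degrees~$\le m$, and a constant~$\kappa\ge1$ with the following property. For every $T\ge1$, every residual chain~$\Lambda_*$ and all large~$i$, there are a based free $\Z$-complex~$X'$, chain maps $\xi\colon X_{\Lambda_i\backslash\Gamma}\to X'$ and $\xi'\colon X'\to X_{\Lambda_i\backslash\Gamma}$, and a homotopy $\Xi\colon\id\simeq\xi'\xi$ such that for $j\le m$
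\[
 \rk X'_j\le\kappa T^{-1}\rk(X_{\Lambda_i\backslash\Gamma})_j,\qquad\|\xi_j\|\le e^\kappa T^\kappa.
\]
The norm is the $\ell^1$-operator norm. For a group in~$\CR_m$, the same bound holds for~$\|\Xi_j\|$. These estimates pass to direct sums.

\begin{prop}\label{prop:CR}
Suppose that $V_i$ is a union of copies of $\Lambda_i\backslash\Gamma$ for a residual chain~$\Lambda_*$, and let $n<m$. If $\Gamma\in\CWR_m$, then $\bt_n(\Gamma)=\tw_n(\Gamma)=0$. If $\Gamma\in\CR_m$, then also $\tau_n(\Gamma)=0$.
\end{prop}
\begin{proof}
Let $E$ and $G$ be the bases of $X_n$ and~$X_{n+1}$. Fix~$T$, put $M\coloneqq e^\kappa T^\kappa$, and take the above data for~$X_{V_i}$. The rank estimate and Theorem~\ref{thm:approx}~\ref{it:rank} give $\bt_n(\Gamma)\le\kappa\#E/T$. Hence $\bt_n(\Gamma)=0$.

Every $c\in C^n_i(X;\T)$ satisfies
\[
 c=(c\xi')\xi+(\delta c)\Xi+\delta(c\Xi).
\]
By rounding~$c\xi'$, we see that the first term is uniformly $\eps/3$-close to one of at most $(1+3M/\eps)^{\kappa\#E\cdot N_i/T}$ cochains. The last term has a witness by Lemma~\ref{lem:count}~\ref{it:lift}. The middle term vanishes for cocycles. Since $T^{-1}\log M\to0$ as $T\to\infty$, we obtain $\tw_n(\Gamma)=0$.

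Now assume that $\|\Xi_n\|\le M$, and let $c\in Z_i(G,\eta)$. Call a basis element of $(X_{V_i})_{n+1}$ \emph{heavy} if the corresponding row of~$\Xi_n$ has $\ell^1$-norm greater than~$MT$. There are at most $\#E\cdot N_i/T$ heavy elements. Write $\delta c=p+q$, with $p$ supported on the heavy elements and $q$ on the others. Then $p\Xi$ is uniformly $\eps/3$-close to one of at most $(1+3M/\eps)^{\#E\cdot N_i/T}$ cochains. The Schur test gives $|q\Xi|_E\le M\sqrt{T\#G}\,\eta$, which is at most~$\eps/3$ for small~$\eta$. Thus $(G,\eta,R_E)$ is an $\alpha$-answer to~$(E,\eps)$ for
\[
 \alpha=(\kappa+1)\#E\cdot T^{-1}\log(1+3M/\eps).
\]
This tends to~$0$ as $T\to\infty$.
\end{proof}

\subsection{Determinants}
The next estimate is the analogue of the upper bound in Hayes' entropy formula~\cite{Hayes}. We include a proof for our definition.

\begin{prop}\label{prop:det}
If $\partial^X_{n+1}$ is given by a $k\times k$-matrix~$A$ of von Neumann rank~$k$, then $\tau_n(X)\le\log\det_{\NG}A$.
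\end{prop}
\begin{proof}
Let $E$ and~$G$ be the bases. We use Euclidean norms divided by~$\sqrt{N_i}$. The matrix~$A_i$ of~$\delta$ has corank $o(N_i)$. Choose a maximal non-singular square submatrix and add a permutation matrix to the complementary block. The resulting integer matrix~$A_i'$ is non-singular. Its singular values~$s_1,s_2,\dots$ are uniformly bounded. Their limiting distribution is still the spectral measure~$\mu$ of~$|A|$, and $\mu(\{0\})=0$.

Given $\eps,\lambda>0$, choose $\eta$ with $\sqrt k\,\eta\le\lambda\eps/4$. Let $i$ be large and let $c\in Z_i(G,\eta)$. Since $A_i'c$ and $A_ic$ differ in only $o(N_i)$ coordinates, we have $A_i'c=\overline w$ with $\|w\|\le\lambda\eps/2$. So $c$ is the sum of the reduction of $(A_i')^{-1}w$ and one of the $\prod_js_j$ elements of the kernel of~$A_i'$ on the torus.

The component of $(A_i')^{-1}w$ belonging to singular values $>\lambda$ has norm at most~$\eps/2$. The other component lies in an ellipsoid with semi-axes $\lambda\eps/(2s_j)\ge\eps/2$. By comparing volumes, this ellipsoid is covered by at most $\prod_{s_j\le\lambda}3\lambda/s_j$ balls of radius~$\eps/2$. Therefore
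\[
 [Z_*(G,\eta):L_*(E,\eps,1,F)]\le\int\log\max\{s,\lambda\}\,d\mu(s)+\mu([0,\lambda])\log3.
\]
The right-hand side tends to $\log\det_{\NG}A$ as $\lambda\to0$.
\end{proof}

\begin{cor}\label{cor:2dim}
If $\Gamma$ is $\ell^2$-acyclic and has a finite two-dimensional classifying space, then $\tau_1(\Gamma)\le-\rho^{(2)}(\Gamma)$, and $\tau_j(\Gamma)=0$ for $j\ne1$.
\end{cor}
\begin{proof}
Let $X$ be the cellular resolution given by such a space with one vertex. As $\Gamma$ is infinite and torsion-free, some edge represents an element of infinite order. This edge and the vertex generate a subcomplex~$Y$ induced from a resolution of an infinite cyclic group. Thus $\bt_*(Y)$, $\tau_*(Y)$ and $\rho^{(2)}(Y)$ vanish. The quotient~$X/Y$ is $\ell^2$-acyclic and lies in degrees $1$ and~$2$, so it is given by a square matrix~$A$ of full rank. The sum formula for $\ell^2$-torsion~\cite[Theorem~3.35]{Lueck} gives $\rho^{(2)}(\Gamma)=-\log\det_{\NG}A$. Now apply Lemma~\ref{lem:formal} and Propositions~\ref{prop:ext} and~\ref{prop:det}.
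\end{proof}

\subsection{Actions with amenable stabilisers}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $\Delta\le\Gamma$ have an infinite amenable normal subgroup~$N$. Then $\Delta$ acts on $E(\Delta/N)$ with all stabilisers equal to~$N$. By~\eqref{eq:betti}, Theorem~\ref{thm:main} and Proposition~\ref{prop:amenable}, all $\bt_j(\Delta)$ and $\tau_j(\Delta)$ vanish.

Let $j\le n$, and let $V_*$ come from a residual chain if (iii) or~(iv) is used. Consider the right-hand sides of~\eqref{eq:betti} and~\eqref{eq:weakmain} in degree~$j$. Their terms vanish by the first paragraph in case~(i), by Lemma~\ref{lem:zero} in case~(ii), and by Proposition~\ref{prop:CR} in cases (iii) and~(iv). Hence $\bt_j(\Gamma)=0$, condition~\ref{it:a} holds, and $\tw_j(\Gamma)=0$. Proposition~\ref{prop:torsion} gives $\widehat t_j(\Gamma,V_*)=0$. Finally, the Universal Coefficient Theorem and Theorem~\ref{thm:approx} yield
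\[
 \widehat b_j(\Gamma,V_*;\F)\le\bt_j(\Gamma)+\frac{\widehat t_j(\Gamma,V_*)+\widehat t_{j-1}(\Gamma,V_*)}{\log2}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
By Proposition~\ref{prop:torsion}, it suffices to bound~$\tau_n(\Gamma)$. By Lemma~\ref{lem:zero}, we may assume that $n\ge1$.

In~(i), every cell satisfies $n+1-\dim\sigma\ge1$, so condition~\ref{it:b} holds. Theorem~\ref{thm:main} and Proposition~\ref{prop:amenable} give $\tau_n(\Gamma)=0$.

Condition~\ref{it:b} also holds for the Bass--Serre tree of any graph of groups with amenable edge groups. Its fundamental group therefore satisfies
\[
 \tau_n(\Gamma)\le\sum_v\tau_n(\Gamma_v),
\]
with no finiteness assumptions. So the groups whose torsion entropy vanishes in all degrees along all finite approximations form a class with the closure properties defining~$\mathcal C$. This proves~(ii). Part~(iii) follows from the same inequality and Corollary~\ref{cor:2dim}.
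\end{proof}

\section{The failure of bootstrapping along a chain}\label{sec:failure}

In this section we prove Theorem~\ref{thm:counter}. Let $\Phi$ be the free group on $x$ and~$y$. The cokernel of $2-x$ on the group ring of a finite quotient of~$\Phi$ has exponentially large order. We first show that an additional factor $1-y$ can hide this torsion. Then we realise both elements by groups. A related instability of determinants was found by Kammeyer~\cite{Kammeyer}.

\subsection{Hidden torsion}

\begin{lem}\label{lem:hidden}
There is a residual chain $\Phi_*$ in~$\Phi$ such that, for all $i\ge1$ and every finite free right $\Phi/\Phi_i$-set~$V$,
\[
 \tors\bigl(\Z[V]/\Z[V](1-y)(2-x)\bigr)\le2^{2\#V/i}.
\]
\end{lem}
\begin{proof}
Put $\Phi_0\coloneqq\Phi$, and suppose that $\Phi_{i-1}$ is given. Let $k>i$ be a multiple of the order of~$y$ in $\Phi/\Phi_{i-1}$. Choose $l\ge1$ with $(1-i^{-(k-1)})^l\le1/i$. In $\langle x,y\mid y^k\rangle$, the cosets
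\[
 \langle x\rangle\quad\text{and}\quad x^sy^t\langle x\rangle\qquad(1\le s\le l,\ 1\le t<k)
\]
are pairwise distinct, and non-trivial elements of~$\Phi$ of length at most~$i$ remain non-trivial. This group is virtually free, so its finitely generated subgroups are separable~\cite{Hall}. Hence both properties persist in a finite quotient $\Phi/\Phi_i$ of it, and we may take $\Phi_i\le\Phi_{i-1}$. This defines a residual chain. In $\Phi/\Phi_i$, the element~$y$ has order~$k$. Let $m$ be the order of~$x$.

Right multiplication by $2-x$ is invertible on~$\Q[V]$. Suppose that $w\in\Z[V]$ represents a torsion class. Then the coefficients of $u\coloneqq w(2-x)^{-1}$ sum to zero on each $y$-orbit. Consequently the class of~$w$ is trivial if and only if $u$ is integral. So $w\mapsto\overline u$ embeds the torsion subgroup into the group~$U$ of functions $f\colon V\to\T$ with
\[
 f(vx^{-1})=2f(v),\qquad\sum_{t=0}^{k-1}f(vy^t)=0\qquad(v\in V).
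\]
On each $x$-orbit, the first equation has $2^m-1$ solutions, and a solution is determined by any one of its values.

Select the $x$-orbits independently with probability~$1/i$. Fix an orbit $v\langle x\rangle$. Suppose that for some $s\le l$ all the orbits $vx^sy^t\langle x\rangle$ with $1\le t<k$ are selected. Then the values of~$f$ on selected orbits determine $f(vx^s)$, and hence $f$ on~$v\langle x\rangle$. These $l$ events are independent, so the probability that none of them occurs is at most~$1/i$. Add all orbits for which none occurs to the selection. For some outcome, we obtain at most $2\#V/(im)$ orbits whose values determine every $f\in U$. Thus $\#U\le2^{2\#V/i}$.
\end{proof}

\subsection{Realisation by groups}
For $0\neq a\in\Z\Phi$, let $M(a)\coloneqq\Z\Phi/\Z\Phi a$. Let $D(a)$ be the complex $\Z\Phi\to\Z\Phi$ in degrees $4$ and~$3$ given by right multiplication by~$a$. Since $\Z\Phi$ has no zero divisors, its homology is~$M(a)$, in degree~$3$.

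Let $K$ be a finite connected flag complex with fundamental group~$\Phi$. We say that $K$ has \emph{type~$a$} if the reduced homology of its universal cover~$\widetilde K$ is~$M(a)$, concentrated in degree~$2$. Deck transformations act on the right-angled Artin group~$A_{\widetilde K}$, and we set
\[
 \Gamma_K\coloneqq A_{\widetilde K}\rtimes\Phi.
\]
For a simplex~$\sigma$ of~$\widetilde K$, let $A_\sigma$ be the free abelian subgroup generated by its vertices. As in Okun--Schreve~\cite{OS}, we separate the contribution of these subgroups from that of~$\widetilde K$.

\begin{lem}\label{lem:realise}
Let $K$ have type~$a$. Then $\Gamma_K$ is of type~$\mathsf F$, and there is an exact sequence of finite free $\Z\Gamma_K$-complexes
\[
 0\to Y\to X\to\ind_\Phi^{\Gamma_K}D(a)\to0
\]
in which $X$ is a resolution of~$\Z$. The complex~$Y$ has a finite filtration whose quotients are iterated suspensions of complexes induced from finite free resolutions of groups~$A_\sigma$ with $\sigma\neq\emptyset$. In particular, $\bt_j(Y)=\tau_j(Y)=0$ for all~$j$ and all finite approximations.
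\end{lem}
\begin{proof}
Let $\Omega$ be the realisation of the poset of cosets $gA_\sigma$ in~$A_{\widetilde K}$, with the empty simplex allowed. For a finite flag complex, this construction gives a right-angled building, which is contractible~\cite{Davis}. Exhausting the flag complex~$\widetilde K$ by finite full subcomplexes shows that $\Omega$ is contractible.

The group~$\Gamma_K$ acts cocompactly on~$\Omega$. Let $\Omega^s$ be the subcomplex spanned by the cosets with $\sigma\ne\emptyset$. Since $\Phi$ acts freely on the non-empty simplices of~$\widetilde K$, the stabilisers in~$\Omega^s$ are conjugates of non-trivial groups~$A_\sigma$. All other stabilisers are trivial or conjugate to~$\Phi$. Hence $\Gamma_K$ is of type~$\mathsf F$.

Let $Y$ be a projective replacement of~$C_*(\Omega^s)$, built as in Section~\ref{sec:groups} from finite free resolutions of the stabilisers. It has the stated filtration. The last claim of the lemma follows from Propositions~\ref{prop:ext} and~\ref{prop:amenable}.

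The simplices outside~$\Omega^s$ form one open cone on~$\widetilde K$ for each element of~$A_{\widetilde K}$. Therefore
\[
 \widetilde H_j(\Omega^s)\cong H_{j+1}(\Omega,\Omega^s)\cong\ind_\Phi^{\Gamma_K}\widetilde H_j(\widetilde K).
\]
Choose a cycle $z\in Y_2$ representing the standard generator of $\ind_\Phi^{\Gamma_K}M(a)$, and choose $w\in Y_3$ with $\partial w=az$. Form $X$ by adding free generators $e_3$ and~$e_4$ to~$Y$, with
\begin{equation}\label{eq:cells}
 \partial e_3=z,\qquad\partial e_4=ae_3-w.
\end{equation}
The connecting map $H_3(X/Y)\to H_2(Y)$ is an isomorphism, so $X$ is a resolution of~$\Z$.
\end{proof}

\subsection{The amalgamated product}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\textbf{Step 1: The groups.}
Put
\[
 a_0\coloneqq1-y,\qquad a_1\coloneqq(1-y)(2-x),\qquad a_2\coloneqq1.
\]
Let $B_2\coloneqq S^1\vee S^1$. For $r\in\{0,1\}$, form $B_r$ by attaching a $3$-cell to $B_2\vee S^2$ along $a_r\in\Z\Phi=\pi_2(B_2\vee S^2)$. There is a retraction $B_0\to B_2$. There is also a map $B_0\to B_1$ that is the identity on~$B_2$ and sends the class of~$S^2$ to~$2-x$. On the second homology of universal covers, it induces the injection
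\[
 M(a_0)\to M(a_1),\qquad u\mapsto u(2-x),
\]
whose cokernel is $M(2-x)$.

Take a finite simplicial model of the double mapping cylinder of these two maps and subdivide barycentrically. This gives a flag complex $K=K_1\cup_{K_0}K_2$ with full subcomplexes~$K_r$ of type~$a_r$. All inclusions induce isomorphisms on fundamental groups. By the Mayer--Vietoris sequence, $K$ has type~$2-x$. For $\Gamma\coloneqq\Gamma_K$ and $\Gamma_r\coloneqq\Gamma_{K_r}$, the defining presentations show that $\Gamma=\Gamma_1*_{\Gamma_0}\Gamma_2$.

\textbf{Step 2: The chain.}
Let $\Phi_*$ be as in Lemma~\ref{lem:hidden} and let $m_i$ be the order of~$x$ in $\Phi/\Phi_i$. Then $m_i\to\infty$. Consider the quotients
\[
 \Gamma\to\Pi_i\coloneqq A_{\Phi_i\backslash\widetilde K}\rtimes\Phi/\Phi_i.
\]
Each finite full subcomplex of~$\widetilde K$ embeds as a full subcomplex of $\Phi_i\backslash\widetilde K$ for large~$i$. So each non-trivial element of~$\Gamma$ survives in~$\Pi_i$ for large~$i$. Moreover, $\Pi_i$ is virtually a finitely generated right-angled Artin group, and hence residually finite.

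Enumerate~$\Gamma$. Choose a finite quotient of~$\Pi_i$ that lies over $\Phi/\Phi_i$ and has the following two properties. Every Artin generator has order at least~$im_i$ in it, and each of the first $i$ elements of~$\Gamma$ that survives in~$\Pi_i$ survives in it. Let $\Lambda_i$ be the intersection of its kernel in~$\Gamma$ with~$\Lambda_{i-1}$, starting from $\Lambda_0=\Gamma$.

Then $\Lambda_*$ is a residual chain with $\Lambda_i\cap\Phi=\Phi_i$. Thus $V_i=\Lambda_i\backslash\Gamma$ is a free $\Phi/\Phi_i$-set. For $\sigma\neq\emptyset$, every $A_\sigma$-orbit in~$V_i$ has at least $im_i$ points.

\textbf{Step 3: The stabilisers.}
The elements $a_0,a_1,a_2$ act injectively on~$\ell^2\Phi$. Their Fuglede--Kadison determinants are $1$, $2$ and~$1$, by Jensen's formula and multiplicativity~\cite[Section~3.2]{Lueck}. By Lemma~\ref{lem:realise}, the groups~$\Gamma_r$ are $\ell^2$-acyclic. Propositions~\ref{prop:ext} and~\ref{prop:det} give
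\begin{equation}\label{eq:values}
 \tau_3(\Gamma_1)\le\log2,\qquad\tau_j(\Gamma_r)=0\quad\text{for }(j,r)\neq(3,1).
\end{equation}
In view of Proposition~\ref{prop:torsion} and the Universal Coefficient Theorem, part~(i) reduces to showing that $\widehat t_3(\Gamma_1,V_*)=0$.

Take $Y\subset X$ as in Lemma~\ref{lem:realise} for~$K_1$. By~\eqref{eq:cells}, the elements $(2-x)e_3$ and~$e_4$ together with~$Y$ generate a free subcomplex~$X'$ with $X'/Y\cong\ind_\Phi^{\Gamma_1}D(1-y)$. Hence $\tau_3(X')=0$, and so $\widehat t_3(X',V_*)=0$.

The map $X'_{V_i}\to X_{V_i}$ is injective, and its cokernel is concentrated in degree~$3$. It is therefore injective on~$H_3$. The kernel of $H_3(X_{V_i})\to\Z[V_i]/\Z[V_i]a_1$ is the image of $H_3(Y_{V_i})$, so it embeds into $H_3(X'_{V_i})$. Lemma~\ref{lem:hidden} now gives
\[
 \tors H_3(X_{V_i})\le\tors H_3(X'_{V_i})\cdot2^{2N_i/i}.
\]
This proves~(i).

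\textbf{Step 4: The whole group.}
Now take $Y\subset X$ as in Lemma~\ref{lem:realise} for~$K$. Put $q_i\coloneqq2^{m_i}-1$ and $J_i\coloneqq H_3(X_{V_i})=H_3(\Lambda_i;\Z)$. There is an exact sequence
\[
 H_3(Y_{V_i})\to J_i\to(\Z/q_i)^{N_i/m_i}\to H_2(Y_{V_i}).
\]
The homology $H_*(A_\sigma;\Z[V_i])$ is that of a disjoint union of at most $N_i/(im_i)$ tori of dimension $\dim\sigma+1$. By the filtration of~$Y$, there is a constant~$C$ such that every $H_j(Y_{V_i})$ is generated by at most $g_i\coloneqq CN_i/(im_i)$ elements.

It follows that $J_i$ has rank at most~$g_i$, and that its image in $(\Z/q_i)^{N_i/m_i}$ has index at most~$q_i^{g_i}$. This image is a quotient of $J_i/q_iJ_i$, whose order is at most $q_i^{g_i}\tors J_i$. Hence
\[
 \frac{\log\tors J_i}{N_i}\ge\frac{\log(2^{m_i}-1)}{m_i}\Bigl(1-\frac{2C}i\Bigr),
\]
and the right-hand side tends to~$\log2$. Finally, we apply Theorem~\ref{thm:main} to the Bass--Serre tree. Together with~\eqref{eq:values}, it gives
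\[
 \log2\le\widehat t_3(\Gamma,V_*)\le\tau_3(\Gamma)\le\tau_3(\Gamma_1)+\tau_3(\Gamma_2)+\tau_2(\Gamma_0)\le\log2.
\]
This proves~(ii).
\end{proof}

\end{document}
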